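# A short proof for edge modification above vertex-disjoint packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bevern, Froese, and Komusiewicz showed that Triangle Deletion, Feedback Arc Set in Tournaments, and Cluster Editing are fixed-parameter tractable, and have kernels with $O(t\ell)$ vertices, when $\ell$ modifications are allowed above the lower bound from a vertex-disjoint packing of subgraphs of cost at most $t$. We give a simpler proof with the same running times and kernel sizes. One exchange argument serves all three problems: fix an optimal solution outside a packing graph, and let each vertex of the packing graph independently choose its cheapest attachment. A majority argument shows that these choices fit together. We also derive their $4^\ell$ algorithm for Cluster Editing above $P_3$-packings from a branching lemma with three cases.

## 1 Introduction

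In an edge modification problem, one changes few vertex pairs of a graph so that no induced copy of a forbidden graph $F$ remains. For fixed $F$, this is fixed-parameter tractable with respect to the number $k$ of modifications [5]. We consider three cases:

- **Triangle Deletion**, where $F=K_3$;
- **Feedback Arc Set in Tournaments** (FAST), where $F$ is the directed triangle and arcs are reversed;
- **Cluster Editing**, where $F=P_3$ is the path on three vertices.

**Parameterization above lower bounds.** Since $k$ is often large, it is useful to measure only its excess over a lower bound [14]. Van Bevern, Froese, and Komusiewicz [2] brought this idea to edge modification. Write $\tau(G)$ for the least number of modifications that make $G$ free of induced copies of $F$.

**Problem 1.1** ($F$-free Editing with Cost-$t$ Packing).
*Input:* A graph $G$, an integer $k$, and a family $\mathcal H$ of vertex-disjoint induced subgraphs of $G$, each with $\tau(H)\le t$.
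*Question:* Is $\tau(G)\le k$?

Every solution spends at least $\tau(H)$ modifications inside each $H\in\mathcal H$. The parameter is therefore
$$\ell:=k-\sum_{H\in\mathcal H}\tau(H).$$
We assume $t\ge1$ and permit packing graphs of cost zero. The main result of [2] is the following.

**Theorem 1.2** ([2]). *Given a cost-$t$ packing in a graph with $n$ vertices and $m$ edges,*

1. *Triangle Deletion is solvable in $O((2t+3)^\ell(nm+n\cdot2.076^t))$ time and has a kernel with at most $(12t+6)\ell$ vertices;*
2. *FAST is solvable in $2^{O(\sqrt{(2t+1)\ell})}+n^{O(1)}+n2^{O(\sqrt t)}$ time and has a kernel with at most $(8t+4)\ell$ vertices;*
3. *Cluster Editing is solvable in $O(1.62^{(2t+1)\ell}+nm+n\cdot1.62^t)$ time and has a kernel with at most $(4t+2)\ell$ vertices. If all packing graphs are $P_3$s, then it is solvable in $O(4^\ell\ell^3+n+m)$ time.*

*The kernels are computable in polynomial time for $t\in O(\log n)$.*

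We know of no proof other than the original. Later work concerns stronger lower bounds. Above $P_3$s that pairwise share at most one vertex, Cluster Editing is NP-hard for $\ell=0$ [13], but it is fixed-parameter tractable when the number of deletions is a further parameter [8]. Recently announced subexponential algorithms for 3-SAT have also led to subexponential algorithms for Cluster Editing parameterized by $k$ [7, 12]. These can be inserted into Theorem 6.1 below, but we do not use them.

**Our results.** We prove all of Theorem 1.2, including the versions in [2] that allow an arbitrary algorithm for the parameter $k$. The separate NP-hardness results of [2] are not treated here. There are two main simplifications.

First, [2] has three reduction rules, each with its own correctness proof and implementation. The proof for FAST follows a sequence of swaps in a vertex ordering. The proof for Cluster Editing selects representatives of neighborhood classes and of clusters, distinguishes good vertices from the others, and estimates their costs separately. We use one rule and one construction (Lemma 3.3), whose cost bound is immediate.

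Second, the $4^\ell$ algorithm of [2] uses four reduction rules, four branching rules, a structural analysis of the remaining graphs, and a matching computation. Our search tree needs only the general rule and Lemma 6.2.

The overall strategy is that of [2], and our rule is a common formulation of its three rules. The counting in Lemma 3.4, the use of forced pairs, the search tree for triangles, and the first two cases of Lemma 6.2 also come from there. So does the observation that two disjoint neighborhoods cannot both contain most of a cluster. We prove everything we use from [2]. Placing vertices optimally relative to a fixed partial solution is familiar from approximation schemes for clustering and ranking [9, 11]. The new steps are the use of this operation as an exact exchange argument in Lemma 3.3 and the third case of Lemma 6.2.

**Organization of this work.** Section 2 fixes notation. Section 3 reduces all three problems to instances with $k\le(2t+1)\ell$. Sections 4 to 6 derive the three parts of Theorem 1.2. As in [2], they use published algorithms and kernels for the ordinary parameter $k$, which we state where they are needed.

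## 2 Preliminaries

**Notation.** A *graph* $G$ on vertex set $V$ is simple and undirected, except for FAST, where it is a tournament and its arcs count as edges. We assume that the input has an edge. By $N_G(v)$ we denote the neighbors of $v$, or its *in-neighbors* in a tournament.

To *modify* a pair $uv$ is to insert or delete the edge, or to reverse the arc. Modifying all pairs of a set $S$ yields $G\triangle S$. A *conflict* is a set of three vertices inducing $F$. The conflict-free graphs are, respectively, the triangle-free graphs, the transitive tournaments, and the disjoint unions of cliques, which are called *clusters*.

A *solution* is a set $S$ for which $G\triangle S$ is conflict-free. It is *optimal* if $|S|=\tau(G)$. For $F=K_3$, optimal solutions contain only deletions, since insertions can be dropped. A pair is *external* for $G[W]$ if exactly one of its vertices is in $W$. Such a pair lies in no packing graph if $G[W]\in\mathcal H$.

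**Fixed-parameter algorithms.** For the problem at hand, $\Gamma(G,k)$ bounds the time needed to find an optimal solution or to report that $\tau(G)>k$. As in [2], $\Gamma$ is nondecreasing in $k$ and in the size of $G$. For Cluster Editing it is also polynomial in that size, so doubling the size costs a constant factor. We abbreviate
$$\Gamma_{\mathcal H}:=\sum_{H\in\mathcal H}\Gamma(H,t).$$

**Problem kernelization.** A kernelization either decides an instance or outputs an equivalent one, the *kernel*, whose size and parameter are bounded in terms of the original parameter. A reduction rule is *correct* if it preserves the answer.

## 3 General Approach

Throughout this section, $F$ is any of the three forbidden graphs. For a packing graph $H=G[W]$, put
$$X:=V\setminus W\qquad\text{and}\qquad N_w:=N_G(w)\cap X\quad\text{for }w\in W.$$

**Definition 3.1.** A solution $T$ for $H$ is *clean* if no conflict of $G\triangle T$ has exactly two vertices in $W$. We call $H$ *reducible* if it has a clean optimal solution.

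**Reduction Rule 3.2.** If $H\in\mathcal H$ has a clean optimal solution $T$, then replace $(G,\mathcal H,k)$ by $(G\triangle T,\mathcal H\setminus\{H\},k-\tau(H))$.

The rule leaves $\ell$ unchanged. To prove it correct, call a vertex set $A$ of a conflict-free graph *admissible* if adding a new vertex $z$ with $N(z)=A$ creates no conflict. Both columns of the following table are immediate from the shape of $F$.

| $F$ | Admissible sets | $u,v\in W$ form no conflict with a vertex of $X$ if and only if |
|---|---|---|
| $K_3$ | independent sets | $uv$ is a non-edge or $N_u\cap N_v=\emptyset$ |
| directed triangle | initial segments of the linear order | $N_u\subseteq N_v$, where the arc is $u\to v$ |
| $P_3$ | the clusters and $\emptyset$ | $N_u=N_v$ for an edge $uv$, and $N_u\cap N_v=\emptyset$ for a non-edge |

**Lemma 3.3.** *Reduction Rule 3.2 is correct.*

*Proof.* Let $G':=G\triangle T$. Clearly $\tau(G)\le\tau(H)+\tau(G')$. For the reverse inequality, let $S$ be an optimal solution for $G$, and let $G^*:=G\triangle S$.

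For every $N\subseteq X$, fix an admissible set $\pi(N)$ of $G^*[X]$ that is *closest* to $N$, meaning that the symmetric difference with $N$ has minimum size. Break ties in favor of a set with fewest elements. Define $G''$ by
$$G''[W]=G'[W],\qquad G''[X]=G^*[X],\qquad N_{G''}(w)\cap X=\pi(N_w)\quad\text{for }w\in W.$$

The set $N_{G^*}(w)\cap X$ is admissible. Hence attaching $w$ to $\pi(N_w)$ costs no more than $S$ spends between $w$ and $X$. Inside $X$ we spend the same as $S$. Inside $W$ we do not change $G'$, whereas $S$ spends at least $\tau(H)$. Thus $G''$ differs from $G'$ in at most $\tau(G)-\tau(H)$ pairs, and it remains to show that $G''$ is conflict-free.

By construction, no conflict of $G''$ has zero, one, or three vertices in $W$. Since $T$ is clean, the sets $N_u,N_v$ satisfy the condition in the table for every pair $uv$ of $G'[W]$. We show that $\pi(N_u),\pi(N_v)$ satisfy it too.

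For $B\subsetneq A$, the set $A$ is strictly closer to $N$ than $B$ is if and only if more than half of $A\setminus B$ lies in $N$. By the choice of $\pi$, therefore,
$$\text{if }B\subsetneq\pi(N)\text{ is admissible, then more than half of }\pi(N)\setminus B\text{ lies in }N.\tag{3.1}$$

*Triangles.* Taking $B=\pi(N)\setminus\{x\}$ for $x\in\pi(N)$ shows that $\pi(N)\subseteq N$. So disjoint sets have disjoint images.

*Directed triangles.* Let $N_u\subseteq N_v$. Initial segments are nested, so if $\pi(N_u)\not\subseteq\pi(N_v)$, then $\pi(N_v)\subsetneq\pi(N_u)$. By (3.1), more than half of their difference lies in $N_u$, and hence in $N_v$. Then $\pi(N_u)$ is strictly closer to $N_v$ than $\pi(N_v)$ is, a contradiction.

*Paths.* Equal sets have equal images. If $\pi(N_u)$ and $\pi(N_v)$ intersect, then they are the same cluster. By (3.1) with $B=\emptyset$, both $N_u$ and $N_v$ contain more than half of this cluster, so they intersect. ∎

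When the rule no longer applies, the packing is small.

**Lemma 3.4.** *In a yes-instance with no reducible packing graph, $|\mathcal H|\le2\ell$ and $k\le(2t+1)\ell$.*

*Proof.* Take a solution of size at most $k$, and mark $\tau(H)$ of its pairs inside each $H\in\mathcal H$. At most $\ell$ of its pairs are unmarked. Each $H$ is met by an unmarked pair, because otherwise its marked pairs form a clean optimal solution. A pair meets at most two packing graphs. Hence $|\mathcal H|\le2\ell$ and $k\le\ell+t|\mathcal H|\le(2t+1)\ell$. ∎

It remains to recognize reducible graphs. Call a pair inside $W$ *forced* if it forms a conflict of $G$ with a vertex of $X$.

**Lemma 3.5.** *Let $D$ be the set of forced pairs of $H$. Then $H$ is reducible if and only if*

(a) *no conflict of $G\triangle D$ has exactly two vertices in $W$, and*

(b) *$|D|+\tau(H\triangle D)\le\tau(H)$.*

*In that case, $D\triangle T'$ is a clean optimal solution for $H$ whenever $T'$ is an optimal solution for $H\triangle D$.*

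*Proof.* A clean optimal solution $T$ contains $D$, which gives (b). Suppose that $\{u,v,x\}$ is a conflict of $G\triangle D$ with $u,v\in W$ and $x\in X$. If $uv\in D$, then it is also a conflict of $G\triangle T$. If $uv\notin D$, then it is a conflict of $G$, so $uv$ is forced. Both are impossible, which gives (a).

Conversely, (b) makes $D\triangle T'$ an optimal solution for $H$. To see that it is clean, fix $x\in X$ and put $A:=N_G(x)\cap W$. We check that $T'$ preserves (a) for conflicts containing $x$.

- For triangles, $T'$ only deletes edges.
- For directed triangles, (a) says that all arcs of $H\triangle D$ between $A$ and $W\setminus A$ start in $A$. Dropping these pairs from $T'$ leaves a solution, so $T'$ contains none of them.
- For paths, (a) says that $A$ is a clique of $H\triangle D$ with no edge to $W\setminus A$. Dropping the pairs that meet $A$ from $T'$ leaves a solution, so $T'$ contains none of them. ∎

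**Theorem 3.6.** *Reduction Rule 3.2 can be applied exhaustively in $O(nm+\Gamma_{\mathcal H})$ time. This preserves $\ell$ and at most doubles the number of edges. Afterwards, either $k\le(2t+1)\ell$ or the instance can be rejected.*

*Proof.* Whether $H$ is reducible depends only on the pairs meeting $H$. Modifications inside other packing graphs do not affect these pairs, so all packing graphs can be processed simultaneously.

Compute all values $\tau(H)$. List all conflicts in $O(nm)$ time by trying every edge with every third vertex. This yields the sets $D$. Packing graphs with $|D|>\tau(H)$ are not reducible. For the others, modify $D$, list the conflicts again to test (a), and solve $H\triangle D$ with budget $\tau(H)-|D|$ to test (b). Keep the modifications only for the graphs that pass both tests, and complete them as in Lemma 3.5.

Since $\tau(H)\le|E(H)|$, every graph considered has at most twice its original number of edges. The last assertion is Lemma 3.4. ∎

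**Kernels.** After this reduction, apply a kernelization for the parameter $k$ and equip its output with the empty packing. A kernel with at most $ck$ vertices and budget at most $k$ thus gives a kernel with at most $c(2t+1)\ell$ vertices and parameter at most $(2t+1)\ell$.

**Search trees.** *Branching into* a set $P$ of pairs means continuing with $G\triangle P$ and $k-|P|$. A branching is correct if some optimal solution contains one of its sets.

In both search trees below, a node rejects if $\ell<0$ and otherwise applies Reduction Rule 3.2 exhaustively. If the packing is then empty, it accepts a conflict-free graph and otherwise branches into the three pairs of a conflict. If the packing is nonempty, it branches on a packing graph, as specified below. Every branch will decrease $\ell$, so a node with $\ell=0$ rejects instead of branching. With at most $b\ge3$ branches per node, there are $O(b^\ell)$ nodes.

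## 4 Triangle Deletion

For Triangle Deletion one can take $\Gamma(G,k)=O(2.076^k+nm)$, using algorithms for 3-Hitting Set [1, 17]. A kernel with at most $6k$ vertices and budget at most $k$ is computable in $O(nm)$ time [4].

**Theorem 4.1.** *Triangle Deletion with Cost-$t$ Packing*

(i) *is solvable in $O((2t+3)^\ell(nm+\Gamma_{\mathcal H}))$ time, and*

(ii) *has a kernel with at most $(12t+6)\ell$ vertices, computable in $O(nm+\Gamma_{\mathcal H})$ time.*

*Proof.* Part (ii) follows from Theorem 3.6 and [4].

For (i), let $H$ be an irreducible packing graph with forced set $D$. All pairs of $D$ are edges, and deleting them creates no triangle. So Lemma 3.5(a) holds, and therefore (b) fails:
$$|D|+\tau(H\triangle D)>\tau(H).\tag{4.1}$$
If $|D|>\tau(H)+1$, keep only $\tau(H)+1$ edges in $D$. Then (4.1) still holds.

For each edge of $D$, fix a triangle that it forms with a vertex outside $H$. A solution contains either all of $D$ or one of the at most $2|D|$ external edges of these triangles. Branch accordingly. There are at most $2t+3$ branches. Deleting an external edge decreases $\ell$ by one, and deleting $D$ decreases it by (4.1).

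Deletions increase neither the size nor the cost of a packing graph. Each node therefore takes $O(nm+\Gamma_{\mathcal H})$ time by Theorem 3.6. ∎

The packing graphs are vertex-disjoint, so $\Gamma_{\mathcal H}=O(nm+n\cdot2.076^t)$. This proves Theorem 1.2(1).

## 5 Feedback Arc Set in Tournaments

For FAST one can take $\Gamma(G,k)=2^{O(\sqrt k)}+n^{O(1)}$ [10]. A kernel with at most $4k$ vertices and budget at most $k$ is computable in polynomial time [15].

**Theorem 5.1.** *FAST with Cost-$t$ Packing*

(i) *is solvable in $\Gamma(G,(2t+1)\ell)+O(n^3+\Gamma_{\mathcal H})$ time, and*

(ii) *has a kernel with at most $(8t+4)\ell$ vertices, computable in $n^{O(1)}+O(\Gamma_{\mathcal H})$ time.*

*Proof.* Apply Theorem 3.6. Then run the algorithm for the parameter $k$ or the kernelization of [15]. ∎

Since $\Gamma_{\mathcal H}\le n2^{O(\sqrt t)}+n^{O(1)}$, this proves Theorem 1.2(2).

## 6 Cluster Editing

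For Cluster Editing one can take $\Gamma(G,k)=O(1.62^k+n+m)$ [3]. A kernel with at most $2k$ vertices and budget at most $k$ is computable in $O(nm)$ time [6].

### 6.1 Cost-$t$ packings

**Theorem 6.1.** *Cluster Editing with Cost-$t$ Packing*

(i) *is solvable in $O(\Gamma(G,(2t+1)\ell)+nm+\Gamma_{\mathcal H})$ time, and*

(ii) *has a kernel with at most $(4t+2)\ell$ vertices, computable in $O(nm+\Gamma_{\mathcal H})$ time.*

*Proof.* Apply Theorem 3.6. Then run the algorithm for the parameter $k$ or the kernelization of [6]. ∎

Since $\Gamma_{\mathcal H}=O(n\cdot1.62^t+m)$, this proves the first sentence of Theorem 1.2(3).

### 6.2 A search tree for $P_3$-packings

Now let every packing graph be a $P_3$. We write $uvw$ for such a path with middle vertex $v$. Its optimal solutions are its three single pairs. By the table, whether one of them is clean can be read off from $N_u,N_v,N_w$. Reduction Rule 3.2 can therefore be applied exhaustively in linear time.

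**Lemma 6.2.** *For an irreducible packing path $uvw$, one can find in linear time a correct branching with at most four branches, each of which decreases $\ell$ by one.*

*Proof.* We use two kinds of branches. One modifies an external pair. The other deletes both $uv$ and $vw$ and removes the path from the packing. Each decreases $\ell$ by one and leaves the other packing paths intact.

*Case 1: $N_v$ intersects and differs from one of $N_u,N_w$.* By symmetry, let this be $N_u$. Choose $x\in N_u\cap N_v$ and $y\in N_u\triangle N_v$. A solution that modifies none of $xu,xv,yu,yv$ would have to keep $uv$ because of $x$ and delete it because of $y$. Branch into these four pairs.

Outside Case 1, $N_v$ is equal to or disjoint from each of $N_u,N_w$. If $N_v=N_u$, then inserting $uw$ is clean when $N_w=N_v$, and deleting $vw$ is clean otherwise. So $N_v\ne N_u$, and symmetrically $N_v\ne N_w$. Hence $N_v$ is disjoint from both.

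*Case 2: There is a vertex $x\in N_v\cup(N_u\cap N_w)$.* Then $x$ is adjacent to exactly one end of $uv$ and to exactly one end of $vw$. A solution thus modifies one of $xu,xv,xw$ or deletes both $uv$ and $vw$. This gives four branches.

*Case 3: $N_v=\emptyset$ and $N_u\cap N_w=\emptyset$.* Both $N_u$ and $N_w$ differ from $N_v$, so there are distinct vertices $x\in N_u$ and $y\in N_w$. Consider an optimal solution that keeps $xu$ and $yw$. If the cluster of $v$ contains $u$, then it contains $x$. If it contains $w$, then it contains $y$. As $u$ and $w$ are the only neighbors of $v$ in $G$, this cluster contains at least as many non-neighbors of $v$ as neighbors. Moving $v$ to a cluster of its own does not increase the cost.

Hence some optimal solution deletes $xu$, or deletes $yw$, or deletes both $uv$ and $vw$. This gives three branches. ∎

**Theorem 6.3.** *Cluster Editing with $P_3$-Packing is solvable in $O(4^\ell\ell^3+n+m)$ time.*

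*Proof.* By Lemma 6.2, the search tree has $O(4^\ell)$ nodes, each taking linear time. It suffices to shrink the graph beforehand to size $O(\ell^3)$. The kernel of Theorem 6.1 discards the packing, so we instead use the standard removal of twins (compare [16]).

Apply Reduction Rule 3.2 exhaustively, and reject unless $0\le k\le3\ell$. Delete all components that are cliques. Partition the remaining vertices into classes of *twins*, that is, vertices with equal closed neighborhoods. Partition refinement does this in linear time.

From each class with more than $2k+1$ vertices, delete vertices outside the packing until $2k+1$ remain. This is possible because there are at most $k$ packing paths, each with at most one vertex in the class. It also preserves the answer. Deleting vertices cannot increase $\tau$. Conversely, a solution of size at most $k$ for the smaller graph leaves some vertex of each shrunken class untouched, and the deleted twins can join that vertex's cluster at no cost.

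Now consider a solution of size at most $k$ for the graph before the twins were deleted. It touches at most $2k$ vertices. Every resulting cluster contains a touched vertex, since no component is a clique. The untouched vertices of a cluster are twins. Thus there are at most $2k$ clusters, and each retains at most $4k+1$ vertices.

We may therefore reject if more than $2k(4k+1)$ vertices or more than $2k\binom{4k+1}{2}+k$ edges remain. Otherwise the graph has size $O(\ell^3)$, and the search adds at most $k$ edges along any root-to-leaf path. ∎

This completes the proof of Theorem 1.2.

## 7 Conclusion

The three reductions are correct for the same reason: once the solution outside a packing graph is fixed, the cheapest attachments of its vertices are compatible with one another. Only the short checks in Lemmas 3.3 and 3.5 depend on the forbidden graph. For a forbidden graph on four vertices, a conflict can have two vertices on each side. It would be interesting to know whether a similar choice of attachments works for any such graph.
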